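# A Correction and a Short Proof of the Mixed-Strategy Rate for Multiple Relay Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Cover and El Gamal showed that a relay can decode one part of a message and compress what it hears of the other. Rost and Fettweis extended this mixed strategy to $N$ relays, using $N+1$ message layers and successively refined quantizations, and stated an achievable rate for the discrete memoryless network.

This paper shows that their theorem is false as stated: it promises 9 bits per channel use on a two-relay network whose capacity is at most 8.5. We correct one constraint, keep the others, and give a short self-contained proof. The corrected theorem covers all rates that the original error analysis supports. It also yields the original statement whenever each relay uses a single quantizer. The proof needs one elementary lemma, one kind of error event and the law of large numbers.

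## I. Introduction

A relay helps a source reach its destination by transmitting a function of what it has received [1]. Cover and El Gamal [2] gave the two classical choices of this function. In *decode-and-forward* (DF), the relay recovers the message and sends it on. In *compress-and-forward* (CF), it sends a quantization of its observation, which the destination recovers using side information [3]. Theorem 7 of [2] combines the two: the relay decodes a first message layer and quantizes its observation to help with a second.

### A. Motivation

Xie and Kumar [4] extended DF to several relays by regular encoding and sliding-window decoding. Kramer, Gastpar and Gupta [5] treated networks containing both DF and CF relays. Rost and Fettweis [6] let every relay do both, and their Theorem 1 states the resulting rate. Lee and Chung [7] later combined partial DF with noisy network coding in a different scheme.

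The proof in [6] builds nested codebooks and bounds five kinds of error events. It uses strong typicality, the Markov lemma, packing and covering estimates, and random binning. The general theorems of Lee and Chung [8] and of Liu and Li [9] offer another route, but they move the work into a result on arbitrary acyclic networks with simultaneous decoding. Our aim is a direct proof that needs none of these tools.

### B. Contribution and outline of this work

We do not prove [6, Theorem 1] in its stated generality, because Theorem 2 below refutes it. We prove instead Theorem 1, which differs from it only in the constraint on the quantization rates. All references to [6] concern the arXiv text; no later version has been compared.

The proof treats all codewords that carry one message layer, across all blocks, as a single entry of one table. Every encoding and decoding step then becomes the same operation, a query to a table, and one estimate covers them all.

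Several ingredients are borrowed:

- The protocol is that of [6], with the timing of [4].
- Sampling from exponential tables is due to Li and El Gamal [10]. Lemma 1 is a weak form of the Poisson matching lemma of Li and Anantharam [11], whose channel and Wyner–Ziv codes are the models for our queries.
- Comparing an actual run with an ideal one follows [9], the closest work in method.
- The form of the corrected constraint is known from successive refinement with side information [12]–[14].
- Relays that observe the noise of a modulo-sum channel were studied in [15].

Section II fixes the model. Section III describes the protocol and states the corrected theorem, and Section IV gives the counterexample. The two theorems are proved in the appendices.

## II. System model, notations and definitions

All alphabets are finite and logarithms are binary. We write $[a;b]=\{a,\dots,b\}$, and $Z^{[a;b]}$ or $Z_{[a;b]}$ for the corresponding tuple. The $n$-fold product of a pmf $p$ is $p^n$.

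The network has a source $s$, $N$ relays and a destination, with memoryless channel $p(y_{[1;N+1]}\mid x_s,x_{[1;N]})$. Fix any ordering of the relays and call the $j$-th one *level* $j$. The destination is level $N+1$.

Relay $j$ ranks the $M_j=N-j+1$ later levels by a bijection $o_j:[1;M_j]\to[j+1;N+1]$ with inverse $\phi_j$. We also put $\phi_j(j)=M_j$.

**Definition 1.** A code consists of a source encoder, relay encoders that depend only on the relay's past outputs, and a decoder. A rate is achievable if codes of at least that rate exist with maximal error probability tending to zero. The capacity is the supremum of the achievable rates.

The auxiliary variables are:

- the source layers $U^k$, $k\in[1;N+1]$;
- the support variables $V_j^k$, $1\le k\le j\le N$;
- the broadcast variables $W_j^m$ and the quantizations $\hat Y_j^m$, $j\in[1;N]$, $m\in[1;M_j]$.

The input $X_s$ is a function of the $U$'s and $V$'s, and $X_j$ is a function of $(V_{[j;N]}^{[1;j]},W_j^{[1;M_j]})$. Put
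$$C_j=\big(U^{[1;j]},\ \{V_i^k:k\le j\},\ W^1_{[1;j]}\big).$$

**Definition 2.** As in [6], a pmf $p$ is *admissible* if it is the product of the channel and the factors
$$
\begin{gathered}
p(u^k\mid u^{[1;k-1]},v^k_{[k;N]}),\qquad p(v_j^k\mid v_j^{[1;k-1]},v^k_{[j+1;N]}),\qquad p(w_j^m\mid w_j^{[1;m-1]},v_j^{[1;j]}),\\
p(\hat y_j^{[1;M_j]}\mid y_j,c_j)=p(\hat y_j^{M_j}\mid y_j,c_j)\prod_{m<M_j}p(\hat y_j^m\mid\hat y_j^{m+1},c_j).
\end{gathered}\tag{1}
$$

The *parents* $\mathrm{pa}(Z)$ of a variable $Z$ of type $U$, $V$ or $W$ are the conditioning variables of its factor. For the quantizations we put $\mathrm{pa}(\hat Y_j^m)=(\hat Y_j^{[1;m-1]},Y_j,C_j)$.

Two abbreviations cover the conditioning sets of [6]. For $0\le j<l\le N+1$, let
$$T_{j,l}=\big(\{V_i^k: i>j,\ k\le l\},\ \{W_i^m: j<i\le l,\ m\le\phi_i(l)\}\big),$$
where only existing variables are listed. For $1\le j<l$, let
$$S_{j,l}=\big(Y_l,\ \{\hat Y_i^{\phi_i(l)}:i<j\},\ U^{[1;j]},\ T_{0,l}\big).$$
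Note that $S_{j,l}$ contains $C_j$.

Rates are nonnegative. To allow unused layers, a rate condition $x<y$, or $y>x$, counts as met when $x=0$. The counterexample does not use this convention.

## III. Protocol description and achievable rates

Transmission proceeds in blocks of $n$ channel uses, and $Z(b)$ denotes the sequence of type $Z$ in block $b$. *Packet* $t$ consists of all sequences
$$U^k(t),\qquad \hat Y_j^m(t),\qquad V_j^k(t+j),\qquad W_j^m(t+j).$$

**Encoding.** The source splits the message of packet $t$ into layers of rates $R^1,\dots,R^{N+1}$. Layer $k$ is carried by $U^k(t)$ and by $V_j^k(t+j)$, $j\ge k$. Relay $j$ quantizes $Y_j(t)$ and describes the result in block $t+j$.

**Decoding.** Level $l$ processes packet $t$ at the end of block $t+l-1$. It alternates between message layers and quantizations: layer 1, the quantizations of relay 1, layer 2, and so on up to layer $l$. In block $t+j$, earlier packets have already given it $T_{j,l}$.

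**The broadcast channel problem.** The sequence $W_j^m$ carries $\hat R_j^m$ bits per channel use. Level $o_j(i)$ decodes the first $i$ of these sequences, as in a broadcast channel with degraded message sets [16].

**The successive refinement problem.** For $m\le i$, level $o_j(i)$ needs
$$D_j^m(i)=I\big(\hat Y_j^m;Y_j\mid \hat Y_j^{[1;m-1]},S_{j,o_j(i)}\big)$$
bits per channel use to recover refinement $m$ from the earlier ones. The error analysis in [6, Appendix A] imposes a packing and a covering condition on each refinement. Together they require
$$\hat R_j^m>\max_{i\in[m;M_j]}D_j^m(i)\qquad\text{for all }j,m.\tag{2}$$
The conditions are then added over $m$, and only the sums are kept. The theorem in [6] therefore asks merely for
$$\sum_{m=1}^r\hat R_j^m>\max_{i\in[r;M_j]}I\big(\hat Y_j^r;Y_j\mid S_{j,o_j(i)}\big)=\max_{i\in[r;M_j]}\sum_{m=1}^rD_j^m(i)\qquad\text{for all }j,r.\tag{3}$$
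The equality follows from the chain rule and (1).

Condition (2) implies (3), but not conversely. Bits that a weak receiver needs for a coarse description may be useless to a strong receiver that wants a finer one, and (3) counts them for both. The repair is to take the maximum inside the sum.

**Theorem 1.** *Fix the orderings and an admissible $p$. Suppose that, for every $k\in[1;N+1]$,*
$$R^k<\min_{l\in[k;N+1]}\Big[I\big(U^k;Y_l,\{\hat Y_i^{\phi_i(l)}:i<k\}\mid U^{[1;k-1]},T_{0,l}\big)+\sum_{j=k}^{l-1}I\big(V_j^k;Y_l\mid V_j^{[1;k-1]},T_{j,l}\big)\Big],\tag{4}$$
*and that, for every $j\in[1;N]$ and $m,r\in[1;M_j]$,*
$$\hat R_j^m<\min_{i\in[m;M_j],\ l=o_j(i)}I\big(W_j^m;Y_l\mid V_j^{[1;j]},W_j^{[1;m-1]},T_{j,l}\big),\tag{5}$$
$$\sum_{m=1}^r\hat R_j^m>\sum_{m=1}^r\ \max_{i\in[m;r]}D_j^m(i).\tag{6}$$
*Then the capacity is at least $\sum_kR^k$. Hence it is at least the supremum of this sum over all such orderings, pmfs and rates.*

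*Proof.* See Appendix A. ∎

Theorem 1 of [6] is this statement with (3) in place of (6). It is worded with "iff", but only sufficiency is argued there, and we read it in that sense. Since (2) implies (6), Theorem 1 covers all rates supported by the analysis in [6].

**Corollary 1.** *Condition (6) may be replaced by the original condition (3) at every relay $j$ for which one of the following holds.*

*(a) The relay uses a single quantizer: for some $m_0$, $\hat Y_j^m$ is constant for $m<m_0$ and equals $\hat Y_j^{m_0}$ for $m\ge m_0$.*

*(b) For each $m$, $D_j^m(i)$ is nondecreasing in $i\in[m;M_j]$.*

*Proof.* In case (a), $D_j^m\equiv0$ for $m\ne m_0$. So (6) is void for $r<m_0$, and for $r\ge m_0$ it follows from (3) at $r=m_0$. In case (b), the right side of (6) is $\sum_{m\le r}D_j^m(r)$, which is at most the right side of (3). ∎

Case (a) includes $N=1$. It also includes the discrete versions of the four protocols singled out in [6]: DF, partial DF, CF and mixed CF/DF.

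**Remark 1.** For $N=2$, the original theorem becomes correct after adding the single inequality
$$\hat R_1^1+\hat R_1^2>D_1^1(1)+D_1^2(2).\tag{7}$$

## IV. Results for a modulo-two channel

We now show that (7) cannot be dropped, whatever code is used.

### A. Description of model

Let $N=2$, and let $a\ge1$ and $c\ge2$ be integers. The source input is $X_s=(F,G,K)$, where $F$ is one bit and $G,K$ have $a$ bits each. The relay inputs $X_1$ and $X_2$ have $c$ and $a+1$ bits. The noises $A,A'$ are independent uniform $a$-bit vectors, drawn afresh at each channel use. The outputs are
$$Y_1=(F,A,A'),\qquad Y_2=(F,\ G\oplus A',\ A,\ X_1),\qquad Y_3=(F,\ K\oplus A,\ X_1,\ X_2).$$
Thus relay 1 sees both noises. The destination needs $A$, whereas relay 2 already has $A$ and needs $A'$.

### B. Achievable rates

**Theorem 2.** *For this network the following hold.*

*(i) The capacity is at most $a+(c+3)/2$.*

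*(ii) If $c\ge a+2$, conditions (3), (4) and (5) can be met strictly with $\sum_kR^k$ arbitrarily close to $2a+1$.*

*(iii) If $c\ge2a+1$, the capacity is at least $2a+1$.*

*Proof.* See Appendix B. ∎

### C. Numerical results

For $a=4$ and $c=6$, Theorem 1 of [6] promises every rate below 9, while the capacity is at most 8.5. For $c=a+2$ and $a\to\infty$, the ratio of the promised rate to the upper bound tends to $4/3$.

The correction is nearly tight here. By (i), every code needs $c\ge2a-1$ to approach the rate $2a+1$. Theorem 1 reaches that rate with $c=2a+1$, whereas (3) asks only for $c=a+2$.

The Gaussian theorem of [6] is derived from (3). We make no claim about its validity.

## References

[1] E. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, vol. 3, 1971.

[2] T. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

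[3] A. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 22, 1976.

[4] L.-L. Xie and P. R. Kumar, "An achievable rate for the multiple-level relay channel," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[5] G. Kramer, M. Gastpar and P. Gupta, "Cooperative strategies and capacity theorems for relay networks," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] P. Rost and G. Fettweis, "Analysis of a mixed strategy for multiple relay networks," arXiv:0710.4255, 2007.

[7] S.-H. Lee and S.-Y. Chung, "Noisy network coding with partial DF," arXiv:1505.05435, 2015.

[8] S.-H. Lee and S.-Y. Chung, "A unified approach for network information theory," arXiv:1401.6023, 2014.

[9] Y. Liu and C. T. Li, "One-shot coding over general noisy networks," arXiv:2402.06021, 2024.

[10] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

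[11] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.

[12] Y. Steinberg and N. Merhav, "On successive refinement for the Wyner–Ziv problem," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[13] C. Tian and S. Diggavi, "Side-information scalable source coding," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[14] R. Timo, T. Chan and A. Grant, "Rate distortion with side-information at many decoders," arXiv:0901.1705, 2009.

[15] M. Aleksic, P. Razaghi and W. Yu, "Capacity of a class of modulo-sum relay channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[16] J. Körner and K. Marton, "General broadcast channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 23, 1977.

## Appendix A. Proof of Theorem 1

A *table* on a finite set is a family $(E_x)$ of independent exponential variables of mean 1, one for each entry $x$. For a pmf $P$ on that set, let $\langle P\rangle$ be the entry minimizing $E_x/P(x)$.

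**Lemma 1** ([10], [11]). *The entry $\langle P\rangle$ has law $P$. If $P(x),Q(x)>0$, then*
$$\Pr\{\langle Q\rangle\ne x\mid\langle P\rangle=x\}\le P(x)/Q(x).$$

*Proof.* The ratios $E_x/P(x)$ are independent exponentials with rates $P(x)$. So their minimizer has law $P$, and their minimum $\tau$ is independent of it and has mean 1.

Condition on $\langle P\rangle=x$ and on $\tau$. Then $E_x=\tau P(x)$. By memorylessness, every other $E_{x'}$ is $\tau P(x')$ plus a standard exponential. For $x'$ to beat $x$ under $Q$, we need $E_{x'}\le\tau Q(x')P(x)/Q(x)$. This has probability at most $\tau Q(x')P(x)/Q(x)$. Sum over $x'$ and average over $\tau$. ∎

### A. Random coding

We send $B$ packets in $B+N$ blocks, followed by $N$ dummy packets whose messages are zero. Sequences scheduled after block $B+N$ are generated but not sent.

Choose $\delta>0$ such that (6) still holds with its right side multiplied by $1+\delta$, and put $h_j^m(i)=\lfloor n(1+\delta)D_j^m(i)\rfloor$. For large $n$,
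$$\sum_{m\le r}\max_{i\in[m;r]}h_j^m(i)\le\sum_{m\le r}\lfloor n\hat R_j^m\rfloor\qquad\text{for all }j,r.\tag{8}$$

Each packet $t\in[1;B+N]$ has the following independent tables, known to all nodes. An entry consists of a bit string and one or more sequences.

| Table | Length of string | Sequences |
|---|---|---|
| source $(t,k)$ | $\lfloor nR^k\rfloor$ | $U^k(t)$ and $V_j^k(t+j)$, $j\in[k;N]$ |
| broadcast $(t,j,m)$ | $\lfloor n\hat R_j^m\rfloor$ | $W_j^m(t+j)$ |
| quantization $(t,j,m)$ | $\max_{i\in[m;M_j]} h_j^m(i)$ | $\hat Y_j^m(t)$ |

The sequences $V_j^k(b)$ and $W_j^m(b)$ with $b\le j$ belong to none of these packets, and neither do their parents. These *initial sequences* are drawn in advance from (1) and revealed to all nodes.

A *query* specifies a prefix of the string and, for each sequence $Z$ of the entry, a *context* consisting of other sequences of the block of $Z$. It returns $\langle P\rangle$ for the following product pmf $P$: the string is uniform among those with the given prefix, and each $Z$ has law $p^n(\cdot\mid\text{context})$. Conditional pmfs given null events are fixed arbitrarily.

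### B. Encoding

Encoders always use the context $\mathrm{pa}(Z)$.

The source queries the tables $(t,1),\dots,(t,N+1)$ in this order. In table $(t,k)$ it prescribes the whole string, namely layer $k$ of the message of packet $t$.

After decoding packet $t$, relay $j$ does the following.

1. It queries its quantization tables for $m=1,\dots,M_j$ with the empty prefix. Call the returned strings *labels*.
2. It writes a bit stream in $M_j$ rounds. In round $r$ it appends, for each $m\le r$, those of the first $h_j^m(r)$ bits of label $m$ that are not yet written.
3. It pads the stream with zeros and cuts it into pieces of lengths $\lfloor n\hat R_j^m\rfloor$, $m\in[1;M_j]$. By (8), the first $r$ pieces contain the first $r$ rounds.
4. It queries its broadcast tables for $m=1,\dots,M_j$, prescribing piece $m$ as the whole string.

Each node forms its channel input symbol by symbol from the sequences of the current block.

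### C. Decoding

At the end of block $t+l-1$, level $l$ runs through $k=1,\dots,l$. For each $k$ it queries the source table $(t,k)$. If $k<l$, it then queries the broadcast tables $(t,k,m)$ and next the quantization tables $(t,k,m)$, each for $m=1,\dots,\phi_k(l)$.

For source and broadcast tables the prefix is empty. For the quantization table $(t,j,m)$ it is the first $h_j^m(\phi_j(l))$ bits of label $m$, read from the $\phi_j(l)$ pieces just decoded. The contexts $\sigma_l(Z)$ are:

| $Z$ | $\sigma_l(Z)$ |
|---|---|
| $U^k$ | $Y_l,\ \{\hat Y_i^{\phi_i(l)}:i<k\},\ U^{[1;k-1]},\ T_{0,l}$ |
| $V_j^k$, $j<l$ | $Y_l,\ V_j^{[1;k-1]},\ T_{j,l}$ |
| $V_j^k$, $j\ge l$ | $\mathrm{pa}(V_j^k)$ |
| $W_j^m$ | $Y_l,\ V_j^{[1;j]},\ W_j^{[1;m-1]},\ T_{j,l}$ |
| $\hat Y_j^m$ | $\hat Y_j^{[1;m-1]},\ S_{j,l}$ |

All contexts are available when needed. From each packet it has processed, level $l$ holds estimates of all $U^k,V_i^k$ with $k\le l$ and of all $W_i^m,\hat Y_i^m$ with $i\le l$, $m\le\phi_i(l)$. In block $t+j$, the sequences $V_i,W_i$ with $i>j$ are initial or belong to packet $t+j-i<t$. This supplies $T_{j,l}$ and the parents $V^k_{[j+1;N]}$. The outputs $Y_l(t+j)$ with $j<l$ have been received. Everything else comes from earlier queries for packet $t$.

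For the same reasons, relay $l$ has the parents needed for its own queries and the arguments of $X_l(t+l)$.

### D. Definition of error events

Let the message be uniform, and realize the channel as a function of its inputs and of independent noise. In the *ideal run*, every encoder is given the true sequences instead of estimates. For $t=1,2,\dots$ in turn, this run generates the source entries of packet $t$, the outputs of block $t$, and then the quantization and broadcast entries of packet $t$.

Each sequence is generated after its parents, and each table is queried by its encoder only once. By Lemma 1, each sequence of an entry therefore has law $p^n(\cdot\mid\mathrm{pa})$ given everything generated earlier. Hence, *in the ideal run, the sequences of each block $b\le B+N$ are exactly i.i.d. according to $p$.*

For a decoding query, let $P$ be the pmf that the encoder of that table uses in the ideal run. Let $Q$ be the decoder's pmf, formed from the ideal prefix and contexts. The query *fails* if $\langle Q\rangle\ne\langle P\rangle$. This is the only kind of error event.

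Now run the actual code with the same message, tables, initial sequences and noise. If no query fails, induction over the queries in time order shows that the two runs coincide. The destination then recovers all $B$ packets.

### E. Probability of an error event

Let $\mathcal R$ record the message, the initial sequences, the encoders' entries and the channel outputs of the ideal run. A value of $\mathcal R$ determines every $P$ and $Q$.

The event that $\mathcal R$ takes a given value is an intersection of independent events. There is one event $\{\langle P\rangle=x\}$ for each table, and the others concern only the message, the initial sequences and the noise. Conditioning on $\mathcal R$ thus conditions each table only on its own event, and Lemma 1 gives
$$\Pr\{\text{the query fails}\}\le\mathrm E\min\{1,P(x)/Q(x)\},\qquad x=\langle P\rangle.\tag{9}$$
Here $Q(x)>0$ almost surely, because $Q$ is formed from true values.

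Let $e$ and $d$ be the prefix lengths of the encoder and the decoder. Then
$$\frac{P(x)}{Q(x)}=2^{e-d}\prod_Z\frac{p^n(Z\mid\mathrm{pa}(Z))}{p^n(Z\mid\sigma_l(Z))},$$
where $Z$ runs over the sequences of the entry. The factors for $V_j^k$ with $j\ge l$ equal 1. Every other factor involves a single i.i.d. block. By the law of large numbers, $\frac1n\log\frac{P(x)}{Q(x)}$ converges in probability to
$$\gamma=\lim_{n\to\infty}\frac{e-d}{n}+\sum_Z\big[H(Z\mid\sigma_l(Z))-H(Z\mid\mathrm{pa}(Z))\big].$$

*Source and broadcast tables.* Here $(e-d)/n$ tends to $R^k$ or $\hat R_j^m$. Each remaining $Z$ has its own mutual information term in (4) or (5). That term involves exactly $Z$ and $\sigma_l(Z)$, and its conditioning variables include $\mathrm{pa}(Z)$. Since conditioning reduces entropy, the term is at most $H(Z\mid\mathrm{pa}(Z))-H(Z\mid\sigma_l(Z))$.

So $\gamma<0$ if the rate is positive. If the rate is zero, then either $\gamma<0$, or $I(Z;\sigma_l(Z)\mid\mathrm{pa}(Z))=0$ for all $Z$. In the latter case $P=Q$.

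*Quantization tables.* Let $Z=\hat Y_j^m$ and $D=D_j^m(\phi_j(l))$. By (1), $\hat Y_j^{[1;M_j]}$ is independent of $S_{j,l}$ given $(Y_j,C_j)$, and $S_{j,l}$ contains $C_j$. Hence $p(z\mid\mathrm{pa}(Z))=p(z\mid\sigma_l(Z),Y_j)$, and
$$\gamma=-(1+\delta)D+D=-\delta D.$$
If $D=0$, both prefixes are empty and $P=Q$.

In every case, either $P=Q$ and the query cannot fail, or $\gamma<0$ and the bound (9) tends to zero.

### F. Conclusion

The number of queries does not depend on $n$. By the union bound, the average error probability tends to zero for fixed $B$. Fix tables and initial sequences that do at least as well as the average, and discard the worse half of the messages. The maximal error probability then tends to zero, and the rate is
$$\frac{B\sum_k\lfloor nR^k\rfloor-1}{n(B+N)}.$$
Letting $n\to\infty$ and then $B\to\infty$ proves the theorem. ∎

## Appendix B. Proof of Theorem 2

**Part (i).** Consider any code of length $n$ with uniform message $\Omega$. In this part, all channel symbols denote sequences of length $n$.

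The sequences $F,G,K$ are functions of $\Omega$, and $X_1$ is a function of $(F,A,A')$. Therefore $(A,A',X_1)$ is independent of $\Omega$ given $F$. Put
$$\alpha=I(A;X_1\mid F),\qquad\beta=I(A';X_1\mid F,A).$$
By the chain rule, $\alpha+\beta\le H(X_1)\le nc$.

First,
$$
\begin{aligned}
I(\Omega;Y_3)&\le I(\Omega;F,X_1)+I(\Omega;K\oplus A\mid F,X_1)+H(X_2)\\
&\le n+\big[na-H(A\mid F,X_1)\big]+n(a+1)\\
&=n(a+2)+\alpha.
\end{aligned}
$$

Second, $X_2$ is a function of $Y_2$, so $Y_3$ is a function of $(F,X_1,A,G\oplus A',K)$. Hence
$$
\begin{aligned}
I(\Omega;Y_3)&\le I(\Omega;F,X_1,A)+I(\Omega;G\oplus A'\mid F,X_1,A)+H(K)\\
&\le n+\big[na-H(A'\mid F,X_1,A)\big]+na\\
&=n(a+1)+\beta.
\end{aligned}
$$

Adding the two bounds gives $2I(\Omega;Y_3)\le n(2a+3+c)$. Fano's inequality yields (i).

**Parts (ii) and (iii).** Take $o_1(1)=3$ and $o_1(2)=2$, the ordering drawn in [6, Fig. 2]. Let all inputs be independent and uniform, and choose:

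- $(U^1,U^2,U^3)=(F,G,K)$;
- $X_1=(W_1^1,W_1^2)$, with $c-1$ bits and 1 bit;
- $X_2=(V_2^2,W_2^1)$, with $a$ bits and 1 bit;
- $\hat Y_1^1=A$ and $\hat Y_1^2=(A,A')$;
- $V_1^1$, $V_2^1$ and $\hat Y_2^1$ constant.

This pmf is admissible.

In (4), every level sees $F$, so the bound for $k=1$ is $R^1<1$. For $k=2$, level 2 obtains $G$ from $(Y_2,\hat Y_1^2)$, and level 3 sees $V_2^2$ but learns nothing about $G$. Both give $R^2<a$. For $k=3$, level 3 obtains $K$ from $(Y_3,\hat Y_1^1)$, giving $R^3<a$. So $\sum_kR^k$ can approach $2a+1$.

Condition (5) reads $\hat R_1^1<c-1$, $\hat R_1^2<1$ and $\hat R_2^1<1$. It is met by
$$\hat R_1^1=c-\tfrac54,\qquad \hat R_1^2=\hat R_2^1=\tfrac12.$$

Finally,
$$D_1^1(1)=H(A\mid K\oplus A)=a,\qquad D_1^1(2)=0,\qquad D_1^2(2)=H(A'\mid G\oplus A')=a,\qquad D_2^1(1)=0.$$
Condition (3) therefore reads $\hat R_1^1>a$, $\hat R_1^1+\hat R_1^2>a$ and $\hat R_2^1>0$. These hold when $c\ge a+2$, which proves (ii).

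Condition (6) replaces the second of these inequalities by $\hat R_1^1+\hat R_1^2>2a$. All three then hold when $c\ge2a+1$, and Theorem 1 gives (iii). ∎
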